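\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cL}{\mathcal{L}}

\title{Rational exponents near two by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Conlon and Janzer proved that, whenever $b\geq\max(a,(a-1)^2)$, some graph has extremal number $\Theta(n^{2-a/b})$. We give a short proof of their theorem. It treats all such exponents at once, by comparing two moments of the number of ways to place the centre of a tree once its leaves have been fixed.
\end{abstract}

\section{Introduction}

For a graph $H$, the \emph{extremal number} $\ex(n,H)$ is the maximum size of an $n$-vertex graph with no subgraph isomorphic to $H$. A real number $\gamma$ is \emph{realisable} if $\ex(n,H)=\Theta(n^\gamma)$ for some $H$. Erd\H{o}s and Simonovits conjectured that all rationals in $[1,2]$ are realisable (see~\cite{E81}). Bukh and Conlon~\cite{BC} proved the version in which a finite family of graphs may be forbidden, and many cases of the conjecture itself followed~\cite{CJL,Jan20,JJM,JLY,JMY,JQ,KKL}. Our subject is the following result from this line of work.

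\begin{theorem}[Conlon--Janzer~\cite{CJ}]\label{thm:main}
If $a$ and $b$ are positive integers with $b\geq\max(a,(a-1)^2)$, then $2-a/b$ is realisable.
\end{theorem}

We know of two earlier proofs. The original one bounds the extremal numbers of certain blowups of trees, moves to further exponents by an observation of Kang, Kim and Liu~\cite{KKL}, and quotes earlier papers for the cases $a\leq 3$ and $b\equiv 0,\pm1\pmod a$. The second is the recent proof of the whole conjecture, found by GPT-6 Astra~\cite{AB} and presented by Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake and Yepremyan~\cite{Full}. It iterates a subdivision theorem whose proof uses the admissible and good paths of~\cite{CJL}. Even in the range of Theorem~\ref{thm:main}, it needs that theorem for paths of unbounded length.

Here we obtain every exponent in the range, other than the trivial exponent $1$, from one upper bound, proved by one main double count. We quote three standard results: the Bukh--Conlon lower bound, Erd\H{o}s's theorem on complete partite hypergraphs and the reduction to almost-regular graphs. All three are also used in~\cite{CJ}.

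Let $T$ be a tree with at least three vertices, and call its leaves \emph{roots}. Its \emph{density} $\rho$ is its number of edges divided by its number of non-roots. It is \emph{balanced} if every set $S$ of non-roots is incident with at least $\rho|S|$ edges. The \emph{blowup} $T^t$ is the union of $t$ copies of $T$ which share their roots and are otherwise disjoint.

\begin{lemma}[Bukh--Conlon {\cite[Lemma 1.2]{BC}}]\label{lem:BC}
If $T$ is a balanced tree of density $\rho>1$, then $\ex(n,T^t)=\Omega(n^{2-1/\rho})$ for some positive integer $t$.
\end{lemma}

Bukh and Conlon conjectured a matching upper bound. We work with the trees $T_{r,s,s'}$ of Jiang, Jiang and Ma~\cite{JJM}, shown in Figure~\ref{fig:T}. Such a tree has a \emph{centre}, which is adjacent to $s'$ roots and to vertices $z_1,\dots,z_r$, and each $z_i$ is adjacent to $s$ further roots.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=0.8,
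  nr/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5pt},
  rt/.style={circle,draw,fill=black,inner sep=0pt,minimum size=5pt}]
\node[nr,label=above:{$y$}] (y) at (0,2) {};
\foreach \i/\x in {1/-2.4,2/0,3/2.4}{
  \node[nr,label=left:{$z_{\i}$}] (z\i) at (\x,0.9) {};
  \draw (y)--(z\i);
  \foreach \d in {-0.6,0,0.6}{\draw (z\i)--(\x+\d,0) node[rt]{};}
  \node at (\x,-0.55) {$W_{\i}$};
}
\draw (y)--(2.4,2.5) node[rt]{};
\draw (y)--(2.4,1.9) node[rt]{};
\node at (3,2.2) {$U$};
\end{tikzpicture}
\caption{The tree $T_{3,3,2}$, with its roots filled in and labelled as in Definition~\ref{def:centres}.}\label{fig:T}
\end{figure}

\begin{theorem}\label{thm:upper}
Let $r,s,t\geq1$ and $s'\geq0$ be integers with $s'\leq s+1\leq r+s'$. Then
\[
\ex(n,T_{r,s,s'}^t)=O\big(n^{2-\frac{r+1}{rs+r+s'}}\big).
\]
\end{theorem}

Jiang, Jiang and Ma proved this when $r\geq s^3-1$ or $s\leq s'+1$. Conlon and Janzer proved it for $s'=0$ and $r\geq s+2$ \cite[Theorem 1.5]{CJ} and sketched a proof for $s'\geq1$ \cite[Theorem 3.1]{CJ}. Theorem~\ref{thm:upper} contains both of their statements, together with the boundary case $s'=0$, $r=s+1$, which is the one needed for $b=(a-1)^2$.

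We now deduce Theorem~\ref{thm:main}, choosing parameters as in~\cite{JJM}. The path with two edges realises the exponent $1$, so let $b>a$. Replacing $(1,b)$ by $(2,2b)$ if necessary, assume that $a\geq2$. Put
\[
r=a-1,\qquad s=\lceil b/a\rceil-1,\qquad k=a(s+1)-b,\qquad s'=s+1-k.
\]
Then $r,s\geq1$ and $0\leq k\leq r$, so $s'\leq s+1\leq r+s'$. Since $b/a\geq(a-1)^2/a>a-2$, we have $s+1\geq a-1\geq k$, so $s'\geq0$. The tree $T_{r,s,s'}$ has $a$ non-roots and $r(s+1)+s'=b$ edges, and its density $\rho=b/a$ satisfies $s\leq\rho\leq s+1$. It is balanced: any $j$ of the $z_i$ are incident with $j(s+1)\geq j\rho$ edges, and together with the centre they are incident with $b-(r-j)s\geq(j+1)\rho$ edges. Lemma~\ref{lem:BC} and Theorem~\ref{thm:upper} now give Theorem~\ref{thm:main}.

\subsection{An outline of the proof}

Write $T=T_{r,s,s'}$, $m=s+1$ and $b=e(T)$, and let $G$ be a $T^t$-free graph on $n$ vertices whose degrees are all of order $\delta$, with $\delta$ above the claimed bound. For each placement $R$ of the roots, let $Y(R)$ be the set of possible centres. We show that
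\[
\sum_R|Y(R)|=\Omega(n\delta^b)\qquad\text{and}\qquad\sum_R|Y(R)|^m=O(n\delta^b).
\]
Since $m\geq2$, the average of $|Y(R)|$ must then be bounded, and this is the required bound on $\delta$.

For the second estimate, we count pairs $(X,R)$ in which $X$ is an $m$-subset of $Y(R)$. If $R$ is fixed and $Y(R)$ is large, then many of the copies of $T$ rooted at $R$ share some $z_i$. Hence, for a positive proportion of the sets $X$, one of a bounded number of common neighbours of $X$ is adjacent to all the roots below $z_i$. If instead $X$ is fixed, this coincidence leaves only $O(\delta^s)$ choices for those roots. It is therefore rare, unless there were only $O(\delta^s)$ choices to begin with. The pairs of this last kind number $O(n\delta^{m+rs})$, and $m+rs\leq b$ is exactly the hypothesis $s+1\leq r+s'$.

The distinction between light and heavy sets goes back to Conlon and Lee~\cite{CL} and Janzer~\cite{Jan19}. Lemmas~\ref{lem:local} and~\ref{lem:light} are versions of~\cite[Lemma 2.2]{CJ} and of the bound for stars in~\cite{JJM}. The pigeonhole argument that finds a shared $z_i$, and the idea of playing it against light sets, also appear in~\cite{CJ}. What is new is the double count in Lemma~\ref{lem:moment}. It replaces the nice and rich copies of~\cite{CJ}, the selection of a typical partial set of roots, the averaging that follows it and the final embedding in an unbalanced bipartite graph.

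\section{Proof of Theorem \ref{thm:upper}}

Let $T=T_{r,s,s'}$, $H=T^t$ and $h=|V(H)|$, and put
\[
m=s+1,\qquad a=r+1,\qquad b=rm+s'.
\]
Thus $T$ has $b$ edges and $b-r$ roots, and $b\geq rs+s+1>a$.

Fix $K\geq1$. Throughout, $G$ is an $H$-free graph on $n$ vertices with minimum degree $\delta=Cn^{1-a/b}$ and maximum degree at most $K\delta$. All constants other than $C$, including those implicit in asymptotic notation, depend only on $r,s,s',t$ and $K$. We assume that $C$ is sufficiently large in terms of these parameters and aim for a contradiction. Note that $\delta\geq C$ and
\begin{equation}\label{eq:scale}
n\delta^b=C^bn^{b-r}.
\end{equation}
We write $N(X)$ for the set of common neighbours of a vertex set $X$, and we set $\ell=\max(s',1)$.

\begin{definition}
An $m$-set $X\subseteq V(G)$ is \emph{light} if $1\leq|N(X)|<h$ and \emph{heavy} if $|N(X)|\geq h$. The family of light sets is denoted by $\cL$.
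\end{definition}

We use the following theorem of Erd\H{o}s~\cite{E64}. For all $m$ and $p$ there is $L\geq m$ such that, if $|A|\geq L$, then any family containing at least half of the $m$-subsets of $A$ contains all transversals of some $m$ disjoint $p$-subsets of $A$. Fix such an $L$ for $p=\max(r,t)$.

\begin{lemma}\label{lem:local}
If $A\subseteq V(G)$ satisfies $|A|\geq L$ and $|N(A)|\geq\ell$, then at least half of the $m$-subsets of $A$ are light.
\end{lemma}

\begin{proof}
Every $m$-subset of $A$ is light or heavy. If the lemma fails, there are therefore disjoint $p$-sets $A_0,\dots,A_s\subseteq A$ all of whose transversals are heavy. We embed $H$. Place the $t$ centres in $A_0$ and the $s'$ roots adjacent to them in $N(A)$. Place the $j$th root adjacent to $z_i$ at the $i$th vertex of $A_j$. For each of the remaining $rt$ vertices of $H$, the neighbourhood has been mapped to a transversal, which has at least $h$ common neighbours. These vertices can thus be placed one by one at unused vertices of $G$, a contradiction.
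\end{proof}

\begin{lemma}\label{lem:light}
$|\cL|=\Theta(n\delta^m)$.
\end{lemma}

\begin{proof}
Counting stars gives $\sum_{|X|=m}|N(X)|=\sum_v\binom{\deg v}{m}=\Theta(n\delta^m)$, which proves the upper bound. The light sets contribute at most $h|\cL|$ to this sum. For each $\ell$-set $U$, Lemma~\ref{lem:local} shows that the heavy subsets of $N(U)$ outnumber the light ones by at most $L^m$. Summing over $U$ and using $1\leq\ell<h$, we get
\[
\sum_{X\text{ heavy}}|N(X)|\leq\sum_{X\text{ heavy}}\binom{|N(X)|}{\ell}\leq\sum_{X\in\cL}\binom{|N(X)|}{\ell}+L^mn^\ell\leq h^\ell|\cL|+L^mn^\ell.
\]
Hence $n\delta^m=O(|\cL|+n^\ell)$. Now $k=m-s'=am-b$ satisfies $0\leq k\leq r<b$, so $m-k/b\geq\max(m-k,m-1)\geq\ell$. Therefore $n\delta^m=C^mn^{m-k/b}\geq C^mn^\ell$, and the lower bound follows because $C$ is large.
\end{proof}

We next define the objects to be counted.

\begin{definition}\label{def:centres}
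A \emph{placement} is a tuple $R=(U,W_1,\dots,W_r)$ of subsets of $V(G)$ with $|U|=s'$ and $|W_i|=s$ for all $i$. A copy of $T$ is \emph{rooted at $R$} if the roots adjacent to its centre form $U$ and, for each $i$, the roots adjacent to $z_i$ form $W_i$. Let $Y(R)$ be the set of centres of copies of $T$ rooted at $R$. For $X\subseteq V(G)$, let $f(X)$ be the number of placements $R$ with $X\subseteq Y(R)$.
\end{definition}

\begin{definition}
A \emph{leg} at a vertex $y$ consists of a neighbour $z$ of $y$ and an $s$-subset of $N(z)\setminus\{y\}$, called its \emph{foot}. For non-empty $X\subseteq V(G)$, let $D(X)$ be the number of $s$-sets $W$ such that every $y\in X$ has a leg with foot $W$.
\end{definition}

There are at most $n^{b-r}$ placements. If $X\subseteq Y(R)$, then $U\subseteq N(X)$ and each $W_i$ is among the sets counted by $D(X)$. The next lemma is an approximate converse. Put $M=2mhK^s$ and write $x_+=\max(x,0)$.

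\begin{lemma}\label{lem:greedy}
If $1\leq|X|\leq m$, then $f(X)\geq\binom{|N(X)|}{s'}\big(D(X)-M\delta^s\big)_+^r$.
\end{lemma}

\begin{proof}
A given vertex lies in at most $2(K\delta)^s$ legs at $y$. Indeed, it plays the role of $z$ in at most $(K\delta)^s$ of them, and it lies in the foot of at most $K\delta\cdot(K\delta)^{s-1}$.

Choose any $s'$-set $U\subseteq N(X)$. Then, for $i=1,\dots,r$ in turn, choose a set $W_i$ and, at each $y\in X$, a leg with foot $W_i$ which avoids $U$ and the legs already chosen at $y$. For each $y$ there are fewer than $h$ vertices to avoid, so at most $2h(K\delta)^s$ legs at $y$ are forbidden. After discarding the feet of all forbidden legs, we still have at least $D(X)-M\delta^s$ choices for $W_i$. Each resulting placement $R$ satisfies $X\subseteq Y(R)$.
\end{proof}

\begin{lemma}\label{lem:first}
$\sum_R|Y(R)|=\Omega(n\delta^b)$.
\end{lemma}

\begin{proof}
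If $X$ is light and $y\in X$, then $X\setminus\{y\}$ is the foot of a leg at $y$. By Lemma~\ref{lem:light}, the average $\bar D$ of $D(\{y\})$ over all vertices $y$ is thus $\Omega(\delta^{s+1})$. In particular, $\bar D\geq2M\delta^s$. By Lemma~\ref{lem:greedy} and the convexity of $x_+^r$,
\[
\sum_R|Y(R)|=\sum_yf(\{y\})\geq n\binom{\delta}{s'}(\bar D/2)^r=\Omega(n\delta^{s'+rm}).\qedhere
\]
\end{proof}

We come to the main step.

\begin{lemma}\label{lem:moment}
$\sum_R|Y(R)|^m=O(n\delta^b)$.
\end{lemma}

\begin{proof}
Denote the sum by $S$, so that $\sum_{|X|=m}f(X)\leq S$. Call a pair $(X,R)$ \emph{degenerate} if $X$ is a light subset of $Y(R)$ and $X\cup W_i$ has a common neighbour for some $i$. We estimate the number $Q$ of degenerate pairs in two ways.

First fix $R$, and suppose that $Y=Y(R)$ has at least $2rhL$ elements. For each $y\in Y$, choose a copy $T_y$ of $T$ with centre $y$ which is rooted at $R$. Take a maximal collection of these copies whose sets of non-roots are pairwise disjoint. As $G$ is $H$-free, the collection has fewer than $t$ members, so their non-roots form a set $Z$ with $|Z|<h$. By maximality, whenever $y\in Y\setminus Z$, one of the vertices $z_1,\dots,z_r$ of $T_y$ lies in $Z$. Hence there are an index $i$, a vertex $z\in Z$ and a set $A\subseteq Y$ with $|A|\geq|Y|/(2rh)\geq L$ such that $z$ plays the role of $z_i$ in $T_y$ for all $y\in A$. Since $U\cup\{z\}\subseteq N(A)$, Lemma~\ref{lem:local} gives $\Omega(|Y|^m)$ light sets $X\subseteq A$. For each of them, $z$ is a common neighbour of $X\cup W_i$, so $(X,R)$ is degenerate. Every placement with $|Y(R)|<2rhL$ contributes $O(1)$ to $S$, so there is a constant $c_1>0$ with
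\begin{equation}\label{eq:many}
S\leq c_1(Q+n^{b-r}).
\end{equation}

Now fix a light set $X$, and let $Q_X$ be the number of degenerate pairs $(X,R)$. To specify such a pair, choose $U\subseteq N(X)$, the index $i$, a vertex $z\in N(X)$, the set $W_i\subseteq N(z)$ and the other $r-1$ sets $W_j$. Since $|N(X)|<h$, this gives
\[
Q_X\leq c_2\binom{|N(X)|}{s'}\delta^sD(X)^{r-1},\qquad\text{where }c_2=rhK^s.
\]
Put $\lambda=\max(2M,2^{r+1}c_1c_2)$. If $D(X)\geq\lambda\delta^s$, then Lemma~\ref{lem:greedy} gives $f(X)\geq\binom{|N(X)|}{s'}(D(X)/2)^r$, so $Q_X\leq2^rc_2f(X)/\lambda\leq f(X)/(2c_1)$. If $D(X)<\lambda\delta^s$, then $Q_X=O(\delta^{rs})$. Summing over $X\in\cL$ and using Lemma~\ref{lem:light}, we obtain
\begin{equation}\label{eq:few}
Q\leq\frac{S}{2c_1}+O(n\delta^{m+rs}).
\end{equation}

Together, \eqref{eq:many} and \eqref{eq:few} give $S=O(n\delta^{m+rs}+n^{b-r})$. Both terms are at most $n\delta^b$, the first because $m+rs\leq r+s'+rs=b$ and the second by~\eqref{eq:scale}.
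\end{proof}

To finish, we use the regularisation lemma of Erd\H{o}s and Simonovits~\cite{ES}, in the form given by Jiang and Seiver~\cite[Proposition 2.7]{JS}.

\begin{lemma}\label{lem:reg}
For every $0<\varepsilon<1$ there is $K$ with the following property. If $c\geq1$ and $n_1$ is sufficiently large, then every graph with $n_1$ vertices and at least $cn_1^{1+\varepsilon}$ edges has a subgraph with $n\geq1$ vertices and at least $\frac{2c}{5}n^{1+\varepsilon}$ edges whose maximum degree is at most $K$ times its minimum degree.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that the theorem fails. By Lemma~\ref{lem:reg} with $\varepsilon=1-a/b$, there is a fixed $K$ for which graphs $G$ as above exist with $C$ arbitrarily large. As there are at most $n^{b-r}$ placements, H\"older's inequality gives
\[
\Big(\sum_R|Y(R)|\Big)^m\leq(n^{b-r})^{m-1}\sum_R|Y(R)|^m.
\]
Since $m\geq2$, Lemmas~\ref{lem:first} and~\ref{lem:moment} now yield $n\delta^b=O(n^{b-r})$. By~\eqref{eq:scale}, this says that $C=O(1)$, a contradiction.
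\end{proof}

\section{Concluding remarks}

The tree $T_{r,s,s'}$ is balanced only if $s'-1\leq s\leq r+s'$ (see~\cite{JJM}). Theorem~\ref{thm:upper} therefore confirms the Bukh--Conlon conjecture for all balanced trees in this family apart from those with $s=r+s'$. In that case $m+rs=b+1$, so the error term in~\eqref{eq:few} is too large by a factor of $\delta$. Those trees have integer density and are not needed for Theorem~\ref{thm:main}.

The deduction of Theorem~\ref{thm:main} used the hypothesis $b\geq(a-1)^2$ only to ensure that $s'\geq0$, that is, $b\geq(a-1)\lceil b/a\rceil$. The argument does not give the full rational exponents conjecture, for which we refer to~\cite{Full}.

\end{document}
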